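\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Ob}{{\mathcal O}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title{Discriminant forms, finite groups, and isometries of definite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

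\begin{abstract}
Let $G$ be a finite group. We determine the finite quadratic modules with an action of $G$ that are discriminant forms of even $G$-lattices, and those that are discriminant forms of positive definite ones. In both cases the answer depends only on the composition factors of the module, and the obstruction lies in a finite group. For a single isometry, we obtain explicit parity conditions. They always hold if the order is less than $39$, but some isometries of order $39$ are not induced by any isometry of a definite lattice.
\end{abstract}

\maketitle

\section{General introduction}

A {\it quadratic module} is a finite abelian group $D$ together with a non-degenerate quadratic form $q : D \to \Q/\Z$. An even lattice $L$ with dual $L^\#$ gives rise to a quadratic module $D_L = L^\#/L$, its {\it discriminant form}, and every isometry of $L$ induces an isometry of $D_L$.

\medskip
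Wall proved that every quadratic module is a discriminant form (see \cite{W}), and the lattice can be taken to be positive definite (see \cite{Ni}, Corollary 1.10.2). Nikulin showed that ${\rm O}(L) \to {\rm O}(D_L)$ is onto if $L$ is indefinite and its rank is large enough (see \cite{Ni}, Theorem 1.14.2). His theorem gives no control on the orders of the lifts or on the relations between them, and it does not cover definite lattices.

\medskip
Let $G$ be a finite group. A {\it quadratic $G$-module} is a quadratic module on which $G$ acts by isometries, and a {\it $G$-lattice} is defined in the same way.

\medskip
\noindent{\bf Definition 1.} A quadratic $G$-module is {\it realizable} if it is isomorphic to $D_L$ for an even $G$-lattice $L$. It is {\it positively realizable} if $L$ can be chosen positive definite.

\medskip
{\bf Question.} {\it Which quadratic $G$-modules are realizable? Which ones are positively realizable?}

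\medskip
In the language of abelian Chern--Simons theory, the first question asks which groups of symmetries of the anyons are visible on a suitable $K$-matrix (see \cite{DG} for these notions). The second one asks which of them come from the lattice of a lattice vertex operator algebra.

\medskip
Earlier work deals with the first question for bilinear forms up to Witt equivalence, that is, with the cokernel of the boundary map in the exact sequence of Dress \cite{D}. Groups of prime power order were studied by Alexander, Conner, Hamrick and Vick \cite{ACHV} and by Morales \cite{M}. Nebe \cite{Ne} proved that the boundary map is onto over $p$-adic fields, and over number fields if $G$ is nilpotent of odd order; she also gave counterexamples of even order. To our knowledge, the first question has not been answered for general $G$, and the second one not even for cyclic $G$. We answer both for all finite groups.

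\medskip
A finite simple $\Z G$-module is called {\it symmetric} if it carries a non-degenerate, invariant, symmetric bilinear form with values in $\Q/\Z$. Let $P(G)$ be the $\F_2$-vector space having the isomorphism classes of these modules as a basis. For a finite $\Z G$-module $X$, let $\pi(X) \in P(G)$ be the sum of the symmetric composition factors of $X$, counted with multiplicity.

\medskip
\noindent{\bf Theorem 1.} {\it There are subspaces $R^+(G) \subset R(G) \subset P(G)$ with the following property. A quadratic $G$-module $D$ is realizable if and only if $\pi(D) \in R(G)$, and it is positively realizable if and only if $\pi(D) \in R^+(G)$.}

\medskip
This is Theorem \ref{criterion}. Thus neither the quadratic form nor the extensions between the composition factors play any role.

\medskip
To describe the two subspaces, let $\chi$ be an irreducible complex character of $G$, let $K_\chi$ be the field generated by its values, and let $F_\chi$ be the maximal real subfield of $K_\chi$. For a prime $\p$ of $K_\chi$, let $X(\chi,\p)$ be the reduction of $\chi$ modulo $\p$, regarded as a finite $\Z G$-module (see \S \ref{generators section}). If $c \in K_\chi^\times$, set
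$$\rho_\chi(c) = \sum_\p v_\p(c)\, \pi(X(\chi,\p)) \in P(G).$$
Choose a positive definite $G$-lattice in each simple $\Q G$-module, and call these lattices $L_1,\dots,L_h$.

\medskip
\noindent{\bf Theorem 2.} {\it The space $R(G)$ is spanned by the elements $\pi(L_i^\#/L_i)$ and the elements $\rho_\chi(c)$, where $\chi$ is not symplectic and $c \in F_\chi^\times$. The space $R^+(G)$ is spanned by the same elements, with $c$ totally positive. The obstruction groups
$$\Ob(G) = P(G)/R(G) \quad \text{and} \quad \Ob^+(G) = P(G)/R^+(G)$$
are finite.}

\medskip
See Theorem \ref{generators} and Corollary \ref{finite}. The obstruction groups are related to class groups of character fields, and they often vanish (see Corollary \ref{vanishing}):

\medskip
\noindent{\bf Theorem 3.} {\it {\rm (a)} If the Sylow $2$-subgroup of $G$ is normal, for instance if $G$ is nilpotent or of odd order, then every quadratic $G$-module is realizable.

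\smallskip
{\rm (b)} If $G$ has prime power order, or if all its complex representations are defined over $\Q$, then every quadratic $G$-module is positively realizable.}

\medskip
For the dihedral group of order $326$ there are non-realizable modules (Example \ref{163}). In the definite case, obstructions appear already for cyclic groups.

\medskip
If $m \geqslant 1$ is an integer and $p$ a prime number, let $m^{(p)}$ be the largest divisor of $m$ prime to $p$. A prime divisor $p$ of $m$ is {\it removable} if $-1$ is a power of $p$ modulo $m^{(p)}$. An integer $d > 1$ is {\it split} if it has no removable prime divisor; the first two are $39$ and $55$. Replacing $m$ by $m^{(p)}$ for removable primes $p$ as long as possible, we arrive at $1$ or at a split integer, the {\it core} of $m$. If $g$ is an automorphism of a finite abelian group $D$, let $\epsilon_d(D,g) \in \Z/2\Z$ be the number of self-dual composition factors of $(D,g)$ on which the order of $g$ has core $d$.

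\medskip
\noindent{\bf Theorem 4.} {\it Let $g$ be an isometry of order $n$ of a quadratic module $D$. The following conditions are equivalent:

\smallskip
{\rm (1)} $(D,g)$ is induced by an isometry of a positive definite even lattice.

\smallskip
{\rm (2)} $(D,g)$ is induced by an isometry of order $n$ of such a lattice.

\smallskip
{\rm (3)} $\epsilon_d(D,g) = 0$ for all split divisors $d$ of $n$.}

\medskip
This is proved in \S \ref{cyclic section}. It implies that Nikulin's theorem has no definite analogue, however large the rank of the lattice (see \S \ref{non-liftable section}):

\medskip
\noindent{\bf Theorem 5.} {\it For every prime number $\ell$, there is an integer $r$ with the following property. If $L$ is a definite even lattice and the $\ell$-primary part of $D_L$ is isomorphic to $(\Z/\ell\Z)^s$ with $s \geqslant r$, then ${\rm O}(L) \to {\rm O}(D_L)$ is not onto.}

\medskip
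There are three parts. Part I proves Theorem 1, Part II is devoted to the obstruction groups, and Part III to cyclic groups.

\bigskip
\centerline{\bf Part I : From quadratic forms to composition factors}

\bigskip
We first show that realizability and positive realizability depend only on the Witt class of the module (\S \ref{metabolic section}). It then remains to realize the classes in the kernel of $\pi$ by positive definite lattices. At the prime $2$, root lattices are enough (\S \ref{two section}). At an odd prime $p$, we compare two totally definite quaternion algebras that differ at one place above $p$ and at one place above $2$. This produces the required class at $p$, up to an error at $2$ that has already been dealt with (\S \ref{odd section}).

\section{Definitions and first properties}\label{basic}

The material of this section is standard; see \cite{Ni} for discriminant forms, and \cite{D}, \cite{BT} for equivariant Witt groups.

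\medskip
{\it Spaces and lattices}

\medskip
A {\it $G$-space} is a finite dimensional $\Q G$-module $V$ with a non-degenerate, invariant, symmetric bilinear form $b$. A {\it $G$-lattice} in $V$ is a $G$-stable lattice $L$ of full rank with $b(L,L) \subset \Z$. It is {\it even} if $b(x,x) \in 2\Z$ for all $x \in L$; the form of $D_L$ is then $q(x) = b(x,x)/2$ modulo $\Z$. Every $G$-space contains an even $G$-lattice.

\medskip
{\it The Witt group}

\medskip
The bilinear form of a quadratic module is $b(x,y) = q(x+y)-q(x)-q(y)$. A submodule $I$ of a quadratic $G$-module $D$ is {\it isotropic} if $q(I) = 0$. In this case $I^\perp/I$ is a quadratic $G$-module. We call $D$ {\it metabolic} if it has an isotropic submodule with $I = I^\perp$.

\begin{lemma}\label{overlattice} Let $I$ be an isotropic submodule of $D$. If $D$ is realizable, or positively realizable, then so is $I^\perp/I$.
\end{lemma}

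\pf If $D = D_L$, then the inverse image of $I$ in $L^\#$ is an even $G$-lattice with discriminant form $I^\perp/I$.

\medskip
Two quadratic $G$-modules are {\it Witt equivalent} if they become isomorphic after adding metabolic ones. The classes $[D]$ form a group $\W(G)$, the direct sum of its $p$-primary components $\W_p(G)$; here $\W_p(G)$ consists of the classes of modules of $p$-power order. We have $[D] = [I^\perp/I]$, because the image of $I^\perp$ in $(D,q) \oplus (I^\perp/I,-q)$ is isotropic and equal to its orthogonal.

If $V$ is a $G$-space, set $\partial V = [D_L]$, where $L$ is an even $G$-lattice in $V$. Intersecting two such lattices, we see that $\partial V$ does not depend on $L$. For the same reason, its component in $\W_p(G)$ depends only on $V \otimes \Q_p$.

\begin{lemma}\label{subgroup} The classes $\partial V$ with $V$ positive definite form a subgroup $\W^+(G)$ of $\W(G)$.
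\end{lemma}

\pf They are closed under addition. The forms $4\langle 1 \rangle$ and $4\langle -1 \rangle$ are isomorphic over every $\Q_p$, hence $8\, \partial V = 0$.

\medskip
{\it Composition factors}

\medskip
For a finite $\Z G$-module $X$, set $X^\vee = \Hom(X,\Q/\Z)$. Symmetric simple modules are self-dual, so $\pi(X^\vee) = \pi(X)$. Therefore $\pi$ vanishes on metabolic modules, and defines a homomorphism $\pi : \W(G) \to P(G)$. Similarly, the element
$$\pi(V) = \pi(L^\#/L)$$
is the same for all $G$-lattices $L$ in $V$, even or not.

\begin{notation} Let $R(G)$ be the set of the elements $\pi(V)$, where $V$ is a $G$-space, and let $R^+(G)$ be the set of those with $V$ positive definite. Both are subspaces of $P(G)$.
\end{notation}

If $a$ is a self-adjoint automorphism of the $\Q G$-module $V$, let $V_a$ be the $G$-space given by the form $b(ax,y)$.

\begin{lemma}\label{twist} If $L$ is a $G$-lattice in $V$ and $aL \subset L$, then $\pi(V_a) = \pi(V) + \pi(L/aL)$.
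\end{lemma}

\pf The dual of $L$ in $V_a$ is $a^{-1}L^\#$, and $a^{-1}L^\#/L^\# \simeq (L/aL)^\vee$.

\medskip
The next lemma applies to forms with values in $\Q/\Z$, as well as to forms on $\kappa G$-modules with values in a finite field $\kappa$.

\begin{lemma}\label{anisotropic} Let $X$ be a finite module with a non-degenerate invariant form $b$, symmetric or alternating. Let $J$ be maximal among the submodules with $b(J,J) = 0$. Then $J^\perp/J$ is an orthogonal sum of simple modules. The multiplicities of a self-dual simple module in $X$ and in $J^\perp/J$ have the same parity.
\end{lemma}

\pf By maximality, the form is non-degenerate on every simple submodule of $J^\perp/J$, so these submodules split off one after the other. The second statement follows from the duality between $J$ and $X/J^\perp$.

\medskip
{\it Forms on a simple module}

\medskip
Let $S$ be a symmetric simple module killed by the prime $p$, and fix a symmetric form $b_S$ on it. The ring $k = {\rm End}_G(S)$ is a finite field. Let $x \mapsto \overline x$ be its adjoint involution, with fixed field $k_0$. The non-degenerate invariant symmetric forms on $S$ are the forms $\langle \lambda \rangle_S = b_S(\lambda\, \cdot\,,\cdot)$ with $\lambda \in k_0^\times$. We say that $S$ is of {\it orthogonal type} if $p \neq 2$ and $k = k_0$.

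\begin{lemma}\label{pairs} If $S$ is not of orthogonal type, then $\langle \lambda \rangle_S \oplus \langle \mu \rangle_S$ has a submodule equal to its orthogonal.
\end{lemma}

\pf The map $x \mapsto x \overline x$ from $k$ to $k_0$ is onto. Choose $x$ with $\lambda + \mu x \overline x = 0$, and take the submodule $\{(s,xs) \mid s \in S\}$.

\section{Metabolic modules}\label{metabolic section}

As in Wall's proof, we lift the quadratic form to a free module.

\begin{prop}\label{metabolic} Every metabolic quadratic $G$-module is positively realizable.
\end{prop}

\pf Let $I = I^\perp$ be an isotropic submodule of $D$. Choose a surjection $s : P \to D$, where $P = (\Z G)^m$ and $m$ is divisible by $4$. Let $(e_i)$ be a $\Z$-basis of $P$ permuted by $G$. We have
$$q\Big(s\Big(\sum_i x_i e_i\Big)\Big) = \sum_i q(se_i)\, x_i^2 + \sum_{i<j} b(se_i,se_j)\, x_i x_j.$$
Replacing each coefficient by its representative in $[0,1)$, we obtain a $G$-invariant rational quadratic form $Q$ on $P \otimes \Q$ such that $Q(x) \equiv q(sx)$ modulo $\Z$ for $x \in P$.

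Set $A = s^{-1}(I)$, and let $P^* \subset A^*$ be the duals of $P$ and $A$ in $\Hom(P,\Q)$. Since $I = I^\perp$, we have
$$A^*/P^* \simeq (P/A)^\vee \simeq (D/I)^\vee \simeq I.$$
This gives a surjection $\iota : A^* \to I$ with $b(\iota \alpha, sx) \equiv \alpha(x)$ modulo $\Z$.

Consider $V = \Hom(P,\Q) \oplus (P \otimes \Q)$ with the quadratic form
$$\Phi(\alpha,x) = \alpha(x) + Q(x)$$
and the bilinear form $\Phi(v+w) - \Phi(v) - \Phi(w)$. Set $M = A^* \oplus P$, and define $\sigma : M \to D$ by $\sigma(\alpha,x) = \iota \alpha + sx$. Then $\sigma$ is onto, and $q \circ \sigma \equiv \Phi$ modulo $\Z$. Hence $L = {\rm Ker}(\sigma)$ is an even $G$-lattice with $M \subset L^\#$. The determinant of $M$ is $\pm [P:A]^{-2} = \pm |D|^{-1}$, and $[M:L] = |D|$, so the determinant of $L$ is $\pm |D|$. Therefore $M = L^\#$ and $D_L \simeq D$.

\medskip
We now change the signature. Let $B$ be the bilinear form with $B(x,x) = 2Q(x)$. The map $(\alpha,x) \mapsto (\alpha + \frac12 B(x,\cdot),x)$ identifies $V$ with $\Lambda \otimes \Q$, where $\Lambda = \Z G \otimes U^m$; here $U$ is the even hyperbolic plane, and $G$ is an orthonormal basis of $\Z G$. Set $\Lambda' = \Z G \otimes E_8^{m/4}$. The lattices $U^4$ and $E_8$ are isomorphic over every $\Z_p$, so there are $G$-isometries $\varphi_p : \Lambda \otimes \Z_p \to \Lambda' \otimes \Z_p$. For almost all $p$ we have $L \otimes \Z_p = \Lambda \otimes \Z_p$. Hence there is a lattice $L'$ in $\Lambda' \otimes \Q$ with $L' \otimes \Z_p = \varphi_p(L \otimes \Z_p)$ for all $p$. It is a positive definite even $G$-lattice, and $D_{L'} \simeq D$.

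\begin{coro}\label{Witt invariance} A quadratic $G$-module $D$ is realizable if and only if $[D] = \partial V$ for some $G$-space $V$. It is positively realizable if and only if $[D] \in \W^+(G)$.
\end{coro}

\pf If $[D] = [D_L]$, then $D \oplus M \simeq D_L \oplus M'$ with $M$ and $M'$ metabolic. By Proposition \ref{metabolic}, this module is realizable, and positively realizable if $L$ is positive definite. By Lemma \ref{overlattice}, the same holds for $D$. The converse is clear.

\section{The prime 2}\label{two section}

\begin{prop}\label{two} If $w \in \W_2(G)$ and $\pi(w) = 0$, then $w \in \W^+(G)$.
\end{prop}

\pf Write $w = [D]$, where $D$ is a $2$-group, and let $J$ be a maximal submodule with $b(J,J) = 0$. By Lemma \ref{anisotropic}, the module $J^\perp/J$ is an orthogonal sum of symmetric simple modules with even multiplicities. By Lemma \ref{pairs}, these multiplicities are at most $1$. Hence $J = J^\perp$.

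The restriction of $q$ to $J$ is additive, and $2q(x) = b(x,x) = 0$ for $x \in J$. Its kernel $I$ is therefore an isotropic submodule of index at most $2$ in $J$. If $I = J$, then $w = 0$. Otherwise, we replace $D$ by $I^\perp/I$. Then $D = \{0,f,x,x+f\}$, where $f$ has order $2$ and is fixed by $G$, and
$$q(f) = b(x,f) = 1/2.$$
It follows that $q(x+f) = q(x)$. Since $2x \in \{0,f\}$ and $q(2x) = 4q(x)$, we have $q(x) = n/8$ for some $n \geqslant 1$, and $2x = f$ if and only if $n$ is odd. Thus $D$ is determined by $n$ and by the character $\eta : G \to \{\pm 1\}$ through which $G$ permutes $x$ and $x+f$.

Let $L$ be the lattice of vectors of $\Z^n$ with even coordinate sum, and let $G$ act by multiplying the first coordinate by $\eta$. Taking $f = (1,0,\dots,0)$ and $x = (\frac12,\dots,\frac12)$, we see that $D_L \simeq D$.

\section{Odd primes}\label{odd section}

Let $p$ be an odd prime. On a $p$-group, quadratic forms correspond bijectively to symmetric bilinear forms, and we identify the two.

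An irreducible character is called {\it orthogonal} or {\it symplectic} if its Frobenius--Schur indicator is $1$ or $-1$, respectively. The simple algebra attached to an orthogonal character has a totally real center and is split at the real places, so it has a totally real splitting field. We can therefore choose a totally real number field $K$ over which all orthogonal characters of $G$ are realized. Let $\p$ be a prime of $K$ above $p$. Enlarging $K$, we may assume that its residue field $\kappa$ is a splitting field for $G$.

Fix a prime of $\overline \Q$ above $\p$. Every virtual character $\chi$ then has a reduction ${\rm red}(\chi)$ in the Grothendieck group $G_0(\kappa G)$. A simple $\kappa G$-module is called {\it orthogonal} if it has a non-degenerate invariant symmetric form. Such a module has no non-zero invariant alternating form, since it is absolutely simple and $p \neq 2$.

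\medskip
{\it Residue forms}

\medskip
We recall a classical construction (see for instance \cite{Se18}). Let $(W,h)$ be a symmetric or alternating non-degenerate $G$-form over a $p$-adic field with uniformizer $\varpi$. Let $\Lambda$ be maximal among the $G$-stable lattices with $\Lambda \subset \Lambda^\#$. Then $\varpi \Lambda^\# \subset \Lambda$: if $\Lambda^\#/\Lambda$ had exponent $\varpi^e$ with $e \geqslant 2$, we could replace $\Lambda$ by $\Lambda + \varpi^{e-1}\Lambda^\#$. The forms $h$ and $\varpi h$ induce non-degenerate forms over the residue field on
$$Y_0 = \Lambda/\varpi \Lambda^\# \quad \text{and} \quad Y_1 = \Lambda^\#/\Lambda.$$
The module $Y_0 \oplus Y_1$ has the same composition factors as $\Lambda/\varpi \Lambda$.

\begin{lemma}\label{symplectic} If $\chi$ is symplectic, then every orthogonal simple module has even multiplicity in ${\rm red}(\chi)$.
\end{lemma}

\pf Realize $\chi$ over a $p$-adic field, and apply Lemma \ref{anisotropic} to the alternating form $Y_0 \oplus Y_1$.

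\medskip
{\it Twisting by quaternion algebras}

\medskip
Let $u$ be a unit of $K_\p$ that is not a square; we also write $u$ for its image in $\kappa$. If $(Y,\beta)$ is a symmetric $\kappa G$-form, let ${\rm tr}(Y) \in \W_p(G)$ be the class of the form $\frac1p \Tr_{\kappa/\F_p} \circ \beta$. Define a homomorphism
$$\theta : G_0(\kappa G) \to \W_p(G)$$
by setting $\theta(T) = {\rm tr}(T \otimes \langle 1,-u \rangle)$ if $T$ is an orthogonal simple module, and $\theta(T) = 0$ for the other simple modules. Over $\kappa$, the form $\langle 1,-u \rangle$ is isomorphic to all its non-zero scalar multiples. Hence $\theta(T)$ does not depend on the form chosen on $T$, and $2\theta = 0$. By Lemma \ref{anisotropic}, for every symmetric $\kappa G$-form $Y$ we have
\begin{equation}\label{theta}
{\rm tr}(Y \otimes \langle 1,-u \rangle) = \theta(Y).
\end{equation}

\begin{lemma}\label{quaternion} If $\chi$ is orthogonal, then $\theta({\rm red}(\chi)) \in \W^+(G)$.
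\end{lemma}

\pf Let $W$ be a $KG$-module with character $\chi$, and let $h$ be a totally positive definite invariant form on $W$. Choose a prime $\mathfrak t$ of $K$ above $2$. Let $A$ be the quaternion algebra $(-1,-1)$ over $K$, and let $A'$ be the quaternion algebra whose local invariants differ from those of $A$ exactly at $\p$ and $\mathfrak t$. Their norm forms $N$ and $N'$ are totally positive definite. Hence the $G$-spaces
$$V = \Tr_{K/\Q}(h \otimes N) \quad \text{and} \quad V' = \Tr_{K/\Q}(h \otimes N')$$
are positive definite, and $w = \partial V' - \partial V$ belongs to $\W^+(G)$. They are isomorphic over $\Q_\ell$ for $\ell \neq 2,p$, so $w = w_2 + w_p$ with $w_2 \in \W_2(G)$ and $w_p \in \W_p(G)$.

\medskip
Both $N$ and $N'$ have the shape $\langle 1,a,a',aa' \rangle$, with $a$ and $a'$ integers of $K$. Let $M$ be a $G$-lattice in $\Tr_{K/\Q}(h)$ stable under the ring of integers of $K$. We have $\pi(M/aa'M) = \pi(M/aM) + \pi(M/a'M)$, hence Lemma \ref{twist} gives $\pi(V) = \pi(V') = 0$. In particular $\pi(w_2) = 0$. By Proposition \ref{two} we have $w_2 \in \W^+(G)$, and therefore $w_p \in \W^+(G)$.

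\medskip
It remains to compute $w_p$. The forms $N$ and $N'$ agree at the primes above $p$ other than $\p$, and $N$ is hyperbolic at $\p$. Thus $w_p$ is the class of the discriminant form of any $G$-lattice in $\Tr_{K_\p/\Q_p}(h \otimes N')$. Let $O$ be the ring of integers of $K_\p$, and let $\varpi$ be a uniformizer. Choose a generator $c$ of the inverse different of $K_\p$ such that
$$\Tr_{K_\p/\Q_p}(c \varpi^{-1} y) \equiv \tfrac1p \Tr_{\kappa/\F_p}(y \bmod \varpi) \pmod{\Z_p} \quad \text{for all } y \in O.$$
This is possible, since for any generator $c$ the left hand side is a non-trivial character of $\kappa$, and $O^\times$ permutes these characters transitively. There is only one anisotropic form of dimension $4$ over $K_\p$, so
$$N' \simeq c\, \langle 1,\varpi \rangle \otimes \langle 1,-u \rangle \quad \text{over } K_\p.$$

Let $\Lambda \subset W \otimes_K K_\p$ be as in the construction of the residue forms. For the form $h \oplus \varpi h$, the dual of $\Lambda \oplus \Lambda^\#$ is $\Lambda^\# \oplus \varpi^{-1}\Lambda$, and the quotient is $Y_1 \oplus Y_0$. Composing a form with $\Tr_{K_\p/\Q_p}(c\, \cdot)$ does not change the duals of $O$-lattices. Using the lattice $(\Lambda \oplus \Lambda^\#) \otimes O^2$ and \eqref{theta}, we get
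$$w_p = {\rm tr}\big((Y_1 \oplus Y_0) \otimes \langle 1,-u \rangle\big) = \theta({\rm red}(\chi)).$$

\medskip
The next step uses the Brauer lift of an orthogonal representation, as in \cite{Q}.

\begin{lemma}\label{lift} For every orthogonal simple $\kappa G$-module $T$, we have $\theta(T) \in \W^+(G)$.
\end{lemma}

\pf Let $\varphi$ be the Brauer character of $T$. The function sending $g$ to the value of $\varphi$ at the $p$-regular part of $g$ is a virtual character $\sum n_\chi \chi$ with reduction $T$ (see \cite{Se77}, \S 18.4). It is real valued, so $n_\chi = n_{\overline \chi}$. If $\chi$ is not real, then every self-dual simple module has even multiplicity in ${\rm red}(\chi + \overline \chi)$. Together with Lemma \ref{symplectic} and the equality $2\theta = 0$, this gives
$$\theta(T) = \sum_{\chi \text{ orthogonal}} n_\chi\, \theta({\rm red}(\chi)).$$
We conclude by Lemma \ref{quaternion}.

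\begin{prop}\label{odd} If $w \in \W_p(G)$ and $\pi(w) = 0$, then $w \in \W^+(G)$.
\end{prop}

\pf By Lemmas \ref{anisotropic} and \ref{pairs}, the class $w$ is a sum of classes $[S \otimes_k \phi]$, where $S$ is of orthogonal type, $k = {\rm End}_G(S)$, and $\phi$ is a quadratic form of even dimension over $k$. There is exactly one non-zero Witt class of such forms $\phi$, so it suffices to treat one non-hyperbolic $\phi$ for each $S$.

The involution of $k$ is trivial, hence $b_S = \frac1p \Tr_{k/\F_p} \circ \beta$ for a symmetric $k$-bilinear form $\beta$. Since $\kappa$ is a splitting field, we can embed $k$ in $\kappa$. Then $T = S \otimes_k \kappa$ is an orthogonal simple $\kappa G$-module, and
$$\theta(T) = [S \otimes_k \phi] \quad \text{with} \quad \phi = \Tr_{\kappa/k}\langle 1,-u \rangle.$$
The signed discriminant of $\phi$ is ${\rm N}_{\kappa/k}(u)$. The norm is onto, so it induces a bijection on square classes, and ${\rm N}_{\kappa/k}(u)$ is not a square. Hence $\phi$ is not hyperbolic, and Lemma \ref{lift} completes the proof.

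\section{The realization criterion}

\begin{theo}\label{criterion} A quadratic $G$-module $D$ is realizable if and only if $\pi(D) \in R(G)$. It is positively realizable if and only if $\pi(D) \in R^+(G)$.
\end{theo}

\pf The conditions are necessary by definition. Suppose that $\pi(D) = \pi(V)$. Then $\pi$ vanishes on each primary component of $[D] - \partial V$. By Propositions \ref{two} and \ref{odd}, we have $[D] = \partial(V \oplus V')$ for a positive definite $G$-space $V'$. Now apply Corollary \ref{Witt invariance}.

\bigskip
\centerline{\bf Part II : The obstruction groups}

\bigskip
Two invariant forms on the same module differ by a self-adjoint automorphism, and $\pi$ only sees the determinants of this automorphism on the multiplicity spaces. This gives generators of $R(G)$ and $R^+(G)$. We then reduce to hyperelementary groups, for which the obstruction groups are quotients of sums of class groups.

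\section{Reductions of characters}\label{generators section}

Let $\chi$ be an irreducible character, and let $\p$ be a prime of $K_\chi$ with residue field $\kappa(\p)$. The characteristic polynomials of the elements of $G$ in $\chi$ have coefficients in the ring of integers of $K_\chi$. By the Brauer--Nesbitt theorem and the triviality of Schur indices over finite fields, their reductions modulo $\p$ are the characteristic polynomials of a unique semi-simple $\kappa(\p)G$-module. We denote this module by $X(\chi,\p)$, and regard it as a finite $\Z G$-module. As in the introduction, set
$$\rho_\chi(c) = \sum_\p v_\p(c)\, \pi(X(\chi,\p)).$$

Let $E \subset \C$ be a Galois number field splitting $G$, and let $W_\chi$ be an $EG$-module with character $\chi$. If $V$ is a $\Q G$-module, write $V \otimes E = \bigoplus_\chi W_\chi \otimes_E H_\chi$. An automorphism $a$ of $V$ acts on each $H_\chi$; let $d_\chi(a)$ be its determinant there. We have $d_{\sigma \chi}(a) = \sigma(d_\chi(a))$ for $\sigma \in {\rm Gal}(E/\Q)$, hence $d_\chi(a) \in K_\chi^\times$.

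\begin{lemma}\label{determinant} Let $V$ be a $G$-space, and let $a$ be a self-adjoint automorphism of the $\Q G$-module $V$. Then
$$\pi(V_a) = \pi(V) + \sum_\chi \rho_\chi(d_\chi(a)),$$
where $\chi$ runs over representatives of the Galois orbits of irreducible characters.
\end{lemma}

\pf Multiplying $a$ by the square of an integer changes neither side. We may thus assume that $aL \subset L$ for a $G$-lattice $L$, and by Lemma \ref{twist} it suffices to compute $\pi(L/aL)$.

We work in the Grothendieck group of finite $\Z G$-modules, which is torsion free. The class of the cokernel of $a$ on a lattice stable under $G$ and $a$ does not depend on that lattice. In $V \otimes E$, compare $L \otimes O_E$ with $\bigoplus_\chi M_\chi \otimes_{O_E} \Lambda_\chi$, where $M_\chi \subset W_\chi$ is stable under $G$ and $\Lambda_\chi \subset H_\chi$ is stable under $a$. This gives
\begin{align*}
[E:\Q]\, [L/aL] &= \sum_{\chi} \sum_{\mathfrak P} v_{\mathfrak P}(d_\chi(a))\, [M_\chi/\mathfrak P M_\chi] \\
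&= \sum_{\chi} [E:K_\chi] \sum_\p v_\p(d_\chi(a))\, [X(\chi,\p)].
\end{align*}
Here $\chi$ runs over all irreducible characters, $\mathfrak P$ over the primes of $E$, and $\p$ over those of $K_\chi$. The $[K_\chi:\Q]$ conjugates of $\chi$ contribute equally. Dividing by $[E:\Q]$ and applying $\pi$, we obtain the formula.

\begin{lemma}\label{norm} Suppose that $\chi$ is not symplectic, and let $c \in F_\chi^\times$. There exist a totally real extension $F'$ of $F_\chi$ and $x \in F'$ such that $\chi$ is realized over $F'K_\chi$ and ${\rm N}_{F'/F_\chi}(x) = c$. If $c$ is totally positive, then $x$ can be chosen totally positive.
\end{lemma}

\pf Set $F = F_\chi$. The central simple $K_\chi$-algebra attached to $\chi$ is split at the infinite places. Let $n$ be twice its index. Let $\Sigma$ be a non-empty finite set of finite places of $F$, containing those below the places where this algebra ramifies.

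For $v \in \Sigma$, let $\Delta$ be a central division algebra of degree $n$ over $F_v$. Its reduced norm is onto, and the group ${\rm SL}_1(\Delta)$ is Zariski dense in the corresponding form of ${\rm SL}_n$. Hence some element of reduced norm $c$ has a separable reduced characteristic polynomial. This polynomial is irreducible over $F_v$, of degree $n$, with constant term $c$. For each real place $v$, choose a monic polynomial of degree $n$ with constant term $c$ and distinct real roots, all positive if $c$ is positive at $v$.

Approximating the other coefficients, we find a monic $f \in F[X]$ with constant term $c$ that has the same local properties. Let $x$ be a root of $f$, and set $F' = F(x)$. The local degrees of $F'K_\chi/K_\chi$ above $\Sigma$ are $n$ or $n/2$, so $F'K_\chi$ splits the algebra.

\medskip
Let $V_1,\dots,V_h$ be the simple $\Q G$-modules, each with a positive definite invariant form.

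\begin{theo}\label{generators} The space $R(G)$ is spanned by $\pi(V_1),\dots,\pi(V_h)$ and the elements $\rho_\chi(c)$, where $\chi$ is not symplectic and $c \in F_\chi^\times$. The space $R^+(G)$ is spanned by the same elements, with $c$ totally positive.
\end{theo}

\pf Every $G$-space is isomorphic to $V_a$, where $V$ is an orthogonal sum of copies of the $V_i$. The automorphism $a$ is diagonalizable with real eigenvalues, and these are positive if $V_a$ is positive definite. Hence $d_\chi(a)$ belongs to $F_\chi$, and is totally positive in the definite case.

If $\chi$ is symplectic, then $H_\chi$ carries a non-degenerate alternating form for which $a$ is self-adjoint. The eigenspaces of $a$ on $H_\chi \otimes \C$ then have even dimension, so its characteristic polynomial is a square in $K_\chi[X]$. Thus $d_\chi(a)$ is a square, and $\rho_\chi(d_\chi(a)) = 0$. By Lemma \ref{determinant}, the element $\pi(V_a)$ lies in the stated span.

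Conversely, let $F'$ and $x$ be given by Lemma \ref{norm}, and set $K' = F'K_\chi$. This field is totally real or CM. A $K'G$-module with character $\chi$ has a totally positive definite invariant hermitian form, whose trace defines a positive definite $G$-space $V$. Multiplication by $x$ is self-adjoint, and $d_\chi(x) = {\rm N}_{K'/K_\chi}(x) = c$. Hence
$$\rho_\chi(c) = \pi(V) + \pi(V_x),$$
and $V_x$ is positive definite if $x$ is totally positive.

\section{Hyperelementary subgroups}

A group is {\it $2$-hyperelementary} if it is a semi-direct product $C \rtimes Q$, with $C$ cyclic of odd order and $Q$ a $2$-group. By Solomon's induction theorem (see \cite{So}, or \cite{CR}, \S 15), there is an identity of characters
\begin{equation}\label{Solomon}
m \cdot 1_G = \sum_H a_H\, {\rm Ind}_H^G(1_H),
\end{equation}
where $m$ is odd, the $a_H$ are integers, and $H$ runs over the $2$-hyperelementary subgroups of $G$.

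\begin{prop}\label{induction} Let $X$ be a finite $\Z G$-module with a non-degenerate invariant symmetric form. Then $\pi(X) \in R^+(G)$ if and only if $\pi(X|_H) \in R^+(H)$ for all $2$-hyperelementary subgroups $H$. The same holds with $R$ in place of $R^+$.
\end{prop}

\pf By Lemma \ref{anisotropic}, a module with such a form is killed by $\pi$ if and only if its class in the Grothendieck group has the shape $[Y] + [Y^\vee]$. This condition is preserved by restriction and by induction. Hence so is every equality $\pi(X) = \pi(V)$, and this proves one implication.

Conversely, suppose that $\pi(X|_H) = \pi(V_H)$ for all $H$. Comparing Brauer characters, we deduce from \eqref{Solomon} that $m[X] = \sum a_H [{\rm Ind}_H^G(X|_H)]$. Since $m$ is odd, $\pi(X) = \sum a_H\, \pi({\rm Ind}_H^G V_H)$.

\medskip
Every element of $P(G)$ is equal to $\pi(X)$ for some $X$ as in the proposition. Thus restriction gives injective maps
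\begin{equation}\label{injective}
\Ob(G) \to \bigoplus_H \Ob(H), \qquad \Ob^+(G) \to \bigoplus_H \Ob^+(H).
\end{equation}

\section{Class groups}\label{class section}

\begin{notation} Let $\chi$ be a non-symplectic irreducible character. Let $C_\chi$ be the quotient of the class group of $F_\chi$ by the squares if $\chi$ is real, and by the norms of ideals of $K_\chi$ otherwise. Define $C_\chi^+$ in the same way, using the narrow class group.
\end{notation}

Suppose that $\chi$ is not real. By class field theory we have $C_\chi = 0$. If $K_\chi/F_\chi$ ramifies at some finite prime, then also $C_\chi^+ = 0$. Otherwise $C_\chi^+$ has order $2$, and a prime has non-trivial class if and only if it is inert in $K_\chi$.

To a fractional ideal $\mathfrak a$ of $F_\chi$, associate $\sum_\p v_\p(\mathfrak a)\, \pi(X(\chi,\p))$, the sum being over the primes of $K_\chi$. This map kills squares. If $\chi$ is not real it kills norms, because $X(\chi,\overline \p) \simeq X(\chi,\p)^\vee$. By Theorem \ref{generators}, it induces homomorphisms
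$$C_\chi \to \Ob(G) \quad \text{and} \quad C_\chi^+ \to \Ob^+(G).$$

\begin{prop}\label{onto} If $H$ is $2$-hyperelementary, then the maps $\bigoplus_\chi C_\chi \to \Ob(H)$ and $\bigoplus_\chi C^+_\chi \to \Ob^+(H)$ are onto.
\end{prop}

\pf Let $S$ be a symmetric simple module killed by $p$. It is enough to show that $S \simeq X(\chi,\p)$, where $\chi$ is not symplectic, $\p$ is unramified over $\Q$, and $\overline \p = \p$. Indeed, $\p$ is then generated by a prime of $F_\chi$. We may assume that $H = C \rtimes Q$ acts faithfully on $S$, so that $H$ has no non-trivial normal $p$-subgroup. The module $S \otimes \overline \F_p$ is the sum of the distinct Frobenius conjugates of a simple module $T$.

We claim that $T$ is the reduction of a non-symplectic irreducible character $\chi$ vanishing outside the $p$-regular elements.

If $p$ is odd, then $p$ does not divide $|H|$, and $T$ is the reduction of a unique $\chi$. If $\chi$ is real, then $T$ is self-dual and the symmetric form of $S \otimes \overline \F_p$ is non-degenerate on $T$. By Lemma \ref{symplectic}, the character $\chi$ is not symplectic.

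If $p = 2$, then $Q$ acts faithfully on $C$, hence freely on the faithful linear characters of $C$. Therefore $T$ is induced from such a character, and it is the reduction of a character $\chi$ induced from $C$. The restriction of $\chi$ to $Q$ is the regular character. Thus $\chi$ has multiplicity one in ${\rm Ind}_Q^H(1_Q)$, and is not symplectic. This proves the claim.

The field $K_\chi$ is generated by the values of the Brauer character of $T$. Hence the prime $\p$ used for the reduction is unramified, and its degree is the number of Frobenius conjugates of $T$. This shows that $X(\chi,\p) \simeq S$. Since $S$ is self-dual, the dual of $T$ is a Frobenius conjugate of $T$. So complex conjugation belongs to the decomposition group of $\p$.

\begin{coro}\label{finite} For every finite group $G$, the groups $\Ob(G)$ and $\Ob^+(G)$ are finite.
\end{coro}

\pf Combine Proposition \ref{onto} with \eqref{injective}.

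\begin{coro}\label{vanishing} {\rm (a)} If the Sylow $2$-subgroup of $G$ is normal, then $\Ob(G) = 0$.

{\rm (b)} If $G$ has prime power order, or if all its complex representations are defined over $\Q$, then $\Ob^+(G) = 0$.
\end{coro}

\pf We use Weber's theorem: the real subfields of the fields $\Q(\zeta_{2^k})$ have odd narrow class number.

(a) The $2$-hyperelementary subgroups are direct products $C \times Q$. Their real irreducible characters are trivial on $C$, so all the groups $C_\chi$ vanish. We conclude by Proposition \ref{onto} and \eqref{injective}.

(b) If $G$ is a $p$-group, then $p$ is totally ramified in the character fields of all its subgroups. Hence $C_\chi^+ = 0$ for non-real $\chi$. For real $\chi$, either $K_\chi = \Q$ or Weber's theorem applies. We conclude as in (a).

If all representations are defined over $\Q$, then $\pi(X(\chi,p)) = \rho_\chi(p)$ lies in $R^+(G)$. These elements span $P(G)$, since the decomposition maps are onto (see \cite{Se77}, \S 16.1).

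\medskip
With Theorem \ref{criterion}, this proves Theorem 3. The following example should be compared with the counterexamples of \cite{Ne}.

\begin{example}\label{163} Let $\zeta$ be a primitive $163$-rd root of unity, and let $G$ be the dihedral group of order $326$, acting on $\Z[\zeta]$ by multiplication by $\zeta$ and by complex conjugation. Its characters of degree $2$ form one Galois orbit, with field $K = \Q(\zeta + \zeta^{-1})$. The cubic subfield of $K$ has class number $4$ (see \cite{Sh}), and $K$ has odd degree over it. Hence there is a non-trivial homomorphism $\psi : {\rm Cl}(K) \to \Z/2\Z$.

The simple modules on which the rotations act non-trivially are the modules $S_\p = \Z[\zeta]/\p\Z[\zeta]$, where $\p$ is a prime of $K$ not dividing $163$. Define $\lambda : P(G) \to \Z/2\Z$ by $\lambda(S_\p) = \psi(\p)$, and $\lambda = 0$ on the other basis elements. The prime of $K$ above $163$ is principal, so $\lambda$ vanishes on all $\rho_\chi(c)$. The trace form of $\Z[\zeta]$ has determinant a power of $163$, so $\lambda$ vanishes on $R(G)$ by Theorem \ref{generators}.

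Choose $\p$ with $\psi(\p) = 1$, above an odd prime $p$. Then $S_\p$, with the form $q(x) = \frac1p \Tr_{\kappa(\p)/\F_p}(x \overline x)$, is not realizable.
\end{example}

\bigskip
\centerline{\bf Part III : Isometries of definite lattices}

\bigskip
By Theorem 3 (a), every isometry of a quadratic module is induced by an isometry of the same order of some even lattice. We now ask for a positive definite lattice. A cyclotomic factor of the characteristic polynomial can then impose a reciprocity law, and two factors must be taken together when they share a self-dual factor modulo a prime. This way of grouping factors is due to Bayer-Fluckiger, who used it for isometries of unimodular lattices (see \cite{B24}, \cite{B22}, and \cite{B84} for the definite case). In our situation, the classes of factors are indexed by the core.

\section{Cyclic groups}\label{cyclic section}

If $p$ and $p'$ are distinct removable prime divisors of $m$, then $p'$ is a removable prime divisor of $m^{(p)}$. By induction, the core of $m$ does not depend on the order in which primes are removed; we denote it by ${\rm core}(m)$. Integers of the form $p^a$ and $2p^a$ have core $1$. For all other $m > 2$, the field $\Q(\zeta_m)$ is unramified over its maximal real subfield at all finite primes (see \cite{Wa}, Proposition 2.15).

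Let $G$ be cyclic of order $n$, with generator $g$. For $m$ dividing $n$, let $\chi_m$ be the character sending $g$ to $\zeta_m$. For a prime $\p$ of $\Q(\zeta_m)$ above $p$, set
$$S(m,\p) = X(\chi_m,\p) = \Z[\zeta_m]/\p.$$
Every finite simple module is of this form, and $g$ has order $m^{(p)}$ on $S(m,\p)$. The following conditions are equivalent: $S(m,\p)$ is self-dual; it is symmetric; $\overline \p = \p$; and $-1$ is a power of $p$ modulo $m^{(p)}$. When they hold, we have
\begin{equation}\label{core}
{\rm core}(m^{(p)}) = {\rm core}(m).
\end{equation}

For a split divisor $d$ of $n$, let $\epsilon_d : P(G) \to \Z/2\Z$ be the linear form that is equal to $1$ on the basis elements on which the order of $g$ has core $d$, and to $0$ on the others. Thus $\epsilon_d(\pi(D))$ is the invariant $\epsilon_d(D,g)$ of the introduction.

\begin{theo}\label{cyclic} The linear forms $\epsilon_d$ induce an isomorphism
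$$\Ob^+(G) \to \bigoplus_{d \mid n,\ d \text{ split}} \Z/2\Z.$$
\end{theo}

\pf Let $R'$ be the span of the elements $\rho_{\chi_m}(c)$ with $c$ totally positive. By Lemma \ref{determinant}, if $V$ is positive definite, then the class of $\pi(V)$ modulo $R'$ depends only on the $\Q G$-module $V$. It is zero for the permutation modules $\Q[X]/(X^m-1)$, which contain unimodular lattices. By induction on $m$, it is zero for all the simple modules $\Q(\zeta_m)$. Hence $R^+(G) = R'$ by Theorem \ref{generators}.

\medskip
Let $d$ be split, and let $c \in F_{\chi_m}$ be totally positive. If ${\rm core}(m) \neq d$, then $\epsilon_d(\rho_{\chi_m}(c)) = 0$ by \eqref{core}. If ${\rm core}(m) = d$, then
$$\epsilon_d(\rho_{\chi_m}(c)) = \sum_{\overline \p = \p} v_\p(c).$$
In this case $\Q(\zeta_m)/F_{\chi_m}$ is unramified at all finite primes. The places where $c$ is not a local norm are then exactly the inert primes at which it has odd valuation. By Hilbert reciprocity, their number is even. Therefore $\epsilon_d$ vanishes on $R^+(G)$.

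\medskip
We claim that for fixed $m$, all the self-dual modules $S(m,\p)$ have the same image $s_m$ in $\Ob^+(G)$; such modules exist, since there are primes $p \equiv -1$ modulo $m$. If $m \leqslant 2$, all the images are $0$, because $C^+_{\chi_m} = 0$. If $m > 2$ is of the form $p^a$ or $2p^a$, then again $C^+_{\chi_m} = 0$, so the inert primes give $0$. The ramified prime gives a module on which $g$ has order at most $2$, hence also $0$. For the other values of $m$, all primes with $\overline \p = \p$ are inert, and they have the same class in $C^+_{\chi_m}$. This proves the claim.

If $p$ is a removable prime divisor of $m$ and $\p$ lies above $p$, then $S(m,\p)$ is self-dual, and is isomorphic to $S(m^{(p)},\p')$ for some $\p'$. Hence $s_m = s_{m^{(p)}}$, and therefore $s_m = s_{{\rm core}(m)}$. Since $s_1 = 0$, the elements $s_d$ with $d$ split span $\Ob^+(G)$. Finally, $\epsilon_d(s_{d'})$ is $1$ if $d = d'$ and $0$ otherwise. The theorem follows.

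\medskip
\noindent{\bf Proof of Theorem 4.} It is clear that (2) implies (1). Assume (1). An isometry of a definite lattice has finite order, and the invariants $\epsilon_d(D,g)$ do not depend on the cyclic group through which $g$ acts. So (3) follows from Theorem \ref{cyclic}.

Assume (3). By Theorems \ref{cyclic} and \ref{criterion}, the module $D$ is positively realizable for the cyclic group of order $n$. The resulting isometry has order dividing $n$ and induces $g$, hence it has order $n$.

\section{Non-liftable isometries}\label{non-liftable section}

Let $d$ be a split integer, and let $\ell$ be a prime number such that $-1$ is a power of $\ell$ modulo $d$. The field $S = \F_\ell(\zeta_d)$ has an involution sending $\zeta_d$ to $\zeta_d^{-1}$; let $k_0$ be its fixed field. Equip $S$ with the quadratic form
$$q(x) = \tfrac1\ell \Tr_{k_0/\F_\ell}(x \overline x),$$
and let $g$ be the multiplication by $\zeta_d$. Then $\epsilon_d(S,g) = 1$.

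\begin{example}\label{39} The integer $39$ is split: the powers of $3$ modulo $13$ are $1,3,9$, and $13 \equiv 1$ modulo $3$. Take $\ell = 233 = 6 \cdot 39 - 1$. The anisotropic plane over $\F_{233}$ has a rotation of order $39$, and this rotation is not induced by any isometry of any definite lattice. There is no split integer below $39$, so by Theorem 4 no isometry of smaller order has this property.
\end{example}

\begin{lemma}\label{existence} For every prime number $\ell$, there is a split integer $d$ such that $-1$ is a power of $\ell$ modulo $d$.
\end{lemma}

\pf Choose a prime $p \equiv 3$ modulo $4$ such that $\ell$ is not a square modulo $p$. The order of $\ell$ modulo $p$ is then twice an odd number. Set $k = \Q(\zeta_{8p})$ and $F = k(p^{1/8},\ell^{1/4})$.

We check that $F$ contains neither $\ell^{1/8}$ nor $\zeta_{16}$. Otherwise, by Kummer theory, one of the numbers $\ell^{2b+1}p^a$ or $-\ell^{2b}p^a$ is an eighth power in $k$. Let $y$ be its absolute value. The real number $y^{1/8}$ lies in the abelian field $k(\zeta_{16})$. All its conjugates are thus real, so it is the square root of a rational number. In the first case this is absurd, as $v_\ell(y)$ is odd. In the second case we get $\zeta_{16} \in k(y^{1/8})$. This is absurd too, since the conductor of this field is not divisible by $16$.

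By Chebotarev's theorem, there is a prime $p' \neq \ell$ that splits completely in $F$, but neither in $F(\zeta_{16})$ nor in $F(\ell^{1/8})$. Then $p' \equiv 1$ modulo $p$, and $p' \equiv 9$ modulo $16$. Modulo $p'$, the number $p$ is an eighth power, hence has odd order. The number $\ell$ is a fourth power but not an eighth power, hence its order is twice an odd number. Therefore $d = pp'$ is split, and an odd power of $\ell$ is congruent to $-1$ modulo $d$.

\medskip
\noindent{\bf Proof of Theorem 5.} We may assume that $L$ is positive definite. Let $d$ be given by Lemma \ref{existence}, let $(S,g)$ be as above, and set $r = \dim_{\F_\ell}(S) + 4$.

The $\ell$-primary part of $D_L$ contains a non-degenerate quadratic space over $\F_\ell$ of dimension at least $r - 2$. This is clear if $\ell$ is odd. If $\ell = 2$, take a complement of the radical in the subgroup defined by $b(x,x) = 0$. A space of this dimension contains a copy of $S$, so $D_L \simeq S \oplus D'$. The isometry $g \oplus {\rm id}$ has $\epsilon_d = 1$. By Theorem 4, it is not in the image of ${\rm O}(L)$.

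\begin{remark} The proof that $\epsilon_d$ vanishes does not require the lattice to be even. The critical group of a finite graph is the discriminant group of its lattice of integral flows, which is positive definite (see \cite{BHN}). Hence every automorphism of a finite graph acts on the critical group with $\epsilon_d = 0$ for all split $d$.
\end{remark}

\end{document}
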